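\documentclass[a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label={\textrm{(\roman*)}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\fa}{\mathfrak{a}}
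\newcommand{\ta}{\widetilde{\mathfrak{a}}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tr}{\widetilde{r}}
\newcommand{\ol}{\overline}
\newcommand{\Defn}[1]{\textbf{#1}}

\begin{document}

\title{An Alexandrov--Zeeman theorem for\\ Kac--Moody symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a reduced Kac--Moody symmetric space of irreducible, symmetrizable, non-spherical and non-affine type is determined by its causal structure. Every bijection between two such spaces which maps future cones onto future cones is an isomorphism of topological symmetric spaces. No continuity is assumed, and there is no restriction on the rank or on the rank two subdiagrams.

We also describe the causal boundary without reference to the Kac--Moody group: two causal rays are asymptotic if and only if, after rescaling, each causally precedes the other up to a bounded delay. The classification of automorphisms and the boundary rigidity theorem of Freyn, Hartnick, Horn and K\"ohl thereby extend to all bijections preserving the causal structure.
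\end{abstract}

\section{Introduction}

The Kac--Moody symmetric spaces of Freyn, Hartnick, Horn and K\"ohl \cite{FHHK} are homogeneous spaces of split real Kac--Moody groups whose geometry is encoded in point reflections. Outside the spherical and affine types they also carry an invariant field of cones. It is natural to ask how much of the geometry can be read off from these cones. For Minkowski space the answer is classical.

\begin{fact}[Alexandrov--Ovchinnikova \cite{AO53}, Zeeman \cite{Zee64}]\label{AZ}
Let $C^+$ be the open future cone of a Minkowski space of dimension at least three. A bijection $f$ with $f(x+C^+)=f(x)+C^+$ for all $x$ is a product of an orthochronous Lorentz transformation, a translation and a dilation.
\end{fact}

We establish the analogous statement for all the spaces which are given a causal structure in \cite{FHHK}.

\begin{convention}\label{conv}
Generalized Cartan matrices are irreducible, symmetrizable, non-spherical and non-affine. Kac--Moody symmetric spaces are split real and reduced. The word \emph{flat} means maximal flat.
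\end{convention}

Let $\X$ be the Kac--Moody symmetric space of type $\A$, with group $G$, base point $o$ and point reflections $s_x$. Every flat is an affine space over a vector space $\fa$ which contains the open Tits cone $\CC$. Two points are \Defn{joined}, written $x\sim y$, if they lie in a common flat. We write $x\ll y$ if they lie in a flat in which $y-x\in\CC$. The \Defn{causal structure} of $\X$ is the field of cones $C_x^+=\{y\mid x\ll y\}$. The transitive closure of $\ll$ is denoted by $\prec$.

In \cite{FHHK} an automorphism is a homeomorphism which is compatible with all point reflections. It is shown there that automorphisms come from $\Aut(G)$ (Theorem~1.9) and that a subgroup $\Aut^+(\X)$ of index two preserves the causal structure (Proposition~1.13). Moreover, the asymptoticity classes of causal and anti-causal rays form a realization of the twin building, and the action on this boundary determines an automorphism (Theorems~1.15 and~1.16). Whether $\prec$ defines a partial order was left open. This has been answered affirmatively by Zellhofer \cite[Theorem~6.3.18]{Zel25} (see the introduction of \cite{KV}), following the extension of Kostant's convexity theorem by Zellhofer and K\"ohl \cite{ZK}. K\"ohl and Vock \cite{KV} have constructed such spaces in the affine, complex and almost split cases and studied their flats and automorphisms. We are not aware of an earlier result which recovers the point reflections from the cones.

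\begin{definition}
A \Defn{causal isomorphism} is a bijection $f:\X\to\X'$ with $f(C^+_x)=C^+_{f(x)}$ for all $x\in\X$.
\end{definition}

\begin{theorem}[Causal rigidity; cf.\ Section~\ref{SecMain}]\label{Main}
Let $f:\X\to\X'$ be a causal isomorphism between Kac--Moody symmetric spaces of types $\A$ and $\A'$.
\begin{enumerate}
\item $f$ is a homeomorphism, and $f\circ s_x=s_{f(x)}\circ f$ for all $x\in\X$.
\item After renumbering, $\A'=\A$ and $f(go)=g_0\varphi(g)o$ for all $g\in G$. Here $g_0\in G$, and $\varphi$ is the diagonal automorphism $x_{\pm i}(t)\mapsto x_{\pm i}(\varepsilon_it)$ given by signs $\varepsilon_i\in\{\pm1\}$.
\end{enumerate}
\end{theorem}

Since point reflections reverse $\ll$, the theorem combines with the results of \cite{FHHK} as follows.

\begin{corollary}[Automorphisms without reflections or topology]
$\Aut^+(\X)$ is the group of all bijections of $\X$ which preserve the causal structure, and $\Aut(\X)$ is the group of all bijections which preserve or reverse it. Every such bijection induces a cellular automorphism of the causal boundary and is determined by it.
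\end{corollary}

There are two differences from Fact~\ref{AZ}. No dilations occur, and there is no exception in low rank. For $2\times2$ matrices the flats are Minkowski planes, which have many non-linear causal automorphisms, but none of these extends to $\X$.

In \cite{FHHK} asymptoticity is defined by means of the group action. We say that two affinely parametrized causal rays $\gamma,\gamma'$ have \Defn{bounded delay} if there is $c>0$ with
\[
\gamma(t)\prec\gamma'(t+c)\quad\text{and}\quad\gamma'(t)\prec\gamma(t+c)\qquad(t\geq0).
\]
This condition takes over the role played by bounded distance in Riemannian symmetric spaces.

\begin{theorem}[Intrinsic asymptoticity; cf.\ Proposition~\ref{Delay}]\label{IntroDelay}
Two causal rays are asymptotic in the sense of \cite{FHHK} if and only if they have bounded delay after a linear reparametrization of one of them.
\end{theorem}

The proof of Theorem~\ref{Main} starts from Alexandrov's idea of recognizing extreme rays through order intervals; see \cite{Ale67}, and \cite{LIG} for later developments in ordered vector spaces. In our setting light-like segments do not suffice, because most pairs of points are not joined. We turn this to our advantage through the following result.

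\begin{proposition}[Recognition of flats; cf.\ Proposition~\ref{Recognition}]\label{IntroRec}
A point lies in a flat $F$ if and only if it is joined to every point which is joined to all of $F$.
\end{proposition}

A category argument shows that a causal isomorphism straightens a light-like segment of totally irrational direction in each flat. The proposition then allows us to pass from this segment to the flat. The remaining steps use the root hyperplanes and Theorem~\ref{IntroDelay}.

Our theorem concerns the causal structure $\ll$. In Minkowski space the corresponding relation is transitive, but in $\X$ it is not (Remark~\ref{NotTransitive}). We do not prove that a bijection which is only known to preserve $\prec$ in both directions is an isomorphism. By Corollary~\ref{JoinedCausal} this is the case if and only if the bijection and its inverse map joined pairs to joined pairs.

\section{Split real Kac--Moody groups and their symmetric spaces}

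This section fixes notation and collects known results. General references are \cite{Kac90}, \cite{Mar18}, \cite{AB08} and \cite[Sections~3--5]{FHHK}.

\subsection{The group and the Tits cone}

Let $\A=(\alpha_j(\check\alpha_i))$ be of size $n$, and let $G$ be the simply connected minimal split real Kac--Moody group of type $\A$. It is generated by the root groups $x_{\pm i}(\R)=U_{\pm\alpha_i}$, where $x_i(t)$ and $x_{-i}(t)$ correspond to the elementary matrices of $\mathrm{SL}_2(\R)$ with entry $t$. We have the Borel subgroups $B_\pm=TU_\pm$, the torus $T=MA$ with $M$ finite and $A$ connected, and the Weyl group $W=\langle r_1,\dots,r_n\rangle$. Roots are always real roots.

Let $\theta$ be the Cartan--Chevalley involution and put $K=G^\theta$ and $g^\top=\theta(g)^{-1}$. Then $G=U_\pm AK$ with unique factors. We write $G_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$, $K_\alpha=K\cap G_\alpha$ and $K_i=K_{\alpha_i}$. The circles $K_i$ generate $K$. Each $w\in W$ has a representative $\tw\in K$, and
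\begin{equation}\label{BottSamelson}
B_+\tw B_+\subset K_{i_1}\cdots K_{i_l}B_+\qquad\text{if }w=r_{i_1}\cdots r_{i_l}.
\end{equation}

Put $\ta=\bigoplus\R\check\alpha_i$, so that $A=\exp\ta$. Put $\mathfrak c=\bigcap\ker\alpha_i\subset\ta$ and $\fa=\ta/\mathfrak c$. Since $\A$ is of indefinite type, we can fix $H_0\in\ta$ with $\alpha_i(H_0)\geq1$ for all $i$. In particular the chamber $C=\{H\in\fa\mid \alpha_i(H)>0\text{ for all }i\}$ is non-empty, and $W$ acts faithfully on $\fa$. The interior $\CC$ of the Tits cone $W\ol C$ is a convex cone, and it consists of the points of $W\ol C$ with finite stabilizer \cite[Proposition~3.12]{Kac90}. Bars denote closures. By Lemma~\ref{TitsBasic} in the appendix, $\ol\CC$ is \Defn{pointed}, i.e.\ it contains no line.

For $H\in\ol C\cap\CC$ let $P_H=B_+W_HB_+$, where $W_H$ is the stabilizer of $H$. The \Defn{conical realization} $\II$ of the building $G/B_+$ is the disjoint union of the sets $G/P_H\times\{H\}$; see \cite[Chapter~5]{Rem02}. We identify its standard apartment $\Sigma$ with $\CC$. The group $T$ fixes $\Sigma$ pointwise, and $U_\alpha$ fixes the half-apartment $\{\alpha\geq0\}$ pointwise. Any two points of $\II$ lie in an apartment $g\Sigma$, and the segment between them does not depend on this apartment. Hence the fixed point set of an element of $G$ is convex.

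\subsection{The symmetric space}

The symmetric space is $\X=G/K\exp(\mathfrak c)$, with point reflections $s_{go}=g\theta g^{-1}$. We identify the standard flat $F_o=Ao$ with $\fa$. The expression $\exp(H)o$ makes sense for $H\in\fa$, and $x\ll y$ means that $(x,y)=(go,g\exp(H)o)$ for some $g\in G$ and $H\in\CC$.

\begin{fact}[{\cite[Sections~4 and~5]{FHHK}, \cite[Sections~4 and~5]{Hor17}}]\label{Basic}\
\begin{enumerate}
\item The flats are the translates $gF_o$, with affine charts $H\mapsto g\exp(H)o$. The group $K$ is transitive on the flats through $o$. On a flat through $x$, the map $s_x$ is the affine reflection at $x$.
\item The products $s_xs_y$ generate $\Ad(G)=G/Z(G)$, and $s_{go}s_{g'o}$ is the image of $gg^\top(g'g'^\top)^{-1}$. Moreover $s_{s_x(y)}=s_xs_ys_x$.
\item $x\sim y$ if and only if $s_xs_y$ has bounded orbits on the building $G/B_+$.
\end{enumerate}
\end{fact}

If $u\in U_+$ and $u\exp(2H)u^\top\in B_+$, then $u^\top\in B_+\cap U_-=\{1\}$. By the Iwasawa decomposition this shows that
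\begin{equation}\label{InFlat}
gg^\top\in B_+\quad\Longrightarrow\quad go\in F_o.
\end{equation}

For a root $\alpha$ put $Y_\alpha=G_\alpha Ao$. This is a product $\HH^2\times\ker\alpha$ of a hyperbolic plane and a hyperplane of $\fa$, and it contains the flats $kF_o$ for $k\in K_\alpha$. We scale the metric $d$ of $\HH^2$ so that $t\mapsto\exp(t\check\alpha)o$ has unit speed. Any two points $(\xi,H)$ and $(\xi',H')$ of $Y_\alpha$ lie in a flat, in a suitable chart of which their difference is
\begin{equation}\label{RankOne}
H'-H+d(\xi,\xi')\,\check\alpha .
\end{equation}

\begin{lemma}\label{Intersections}
The maximal sets of the form $F_o\cap F$, where $F\neq F_o$ is a flat, are the translates of the root hyperplanes $\ker\alpha$.
\end{lemma}

\begin{proof}
This is contained in the description of singular points in \cite[Section~6]{FHHK}; we recall the argument. After a translation, $F=kF_o$ with $k\in K$. The chamber $kB_+$ is not in the standard apartment, since $K\cap B_+=M$ and $F\neq F_o$. Fix a minimal gallery from $B_+$ to $kB_+$. Its first chamber outside the standard apartment lies in a panel on the wall of some root $\alpha$.

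If $z=\exp(H)o\in F$, then $s_zs_o=\exp(2H)$ fixes $B_+$ and $kB_+$, hence the gallery. It thus fixes three chambers of the panel, which forces $\alpha(H)=0$. So $F_o\cap F\subset\ker\alpha$. Conversely, $F_o\cap kF_o=\ker\alpha$ for every $k\in K_\alpha$ which does not normalize $T$.
\end{proof}

\subsection{Highest weight modules and joined points}

For a dominant integral weight $\lambda$ let $L(\lambda)$ be the real irreducible highest weight module. It carries a positive definite form with $\langle gv,v'\rangle=\langle v,g^\top v'\rangle$ \cite[Theorem~11.7]{Kac90}. Fix a highest weight vector $v_\lambda$ of norm one and put $v_{w\lambda}=\tw v_\lambda$. We regard weights as linear forms on $\ta$. The sum $L(\lambda)_D$ of the weight spaces of the weights $\mu$ with $(\lambda-\mu)(H_0)\leq D$ is finite-dimensional, and $L(\lambda)_0=\R v_\lambda$. If $g\in B_+\tw B_+$, then
\begin{equation}\label{Bruhat}
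gv_\lambda\in\R^\times v_{w\lambda}+\sum_{\mu(H_0)>(w\lambda)(H_0)}L(\lambda)^{(\mu)},
\end{equation}
where $L(\lambda)^{(\mu)}$ is the weight space of $\mu$.

Let $\rho$ be the sum of the fundamental weights. Then $(\rho-w\rho)(H_0)\geq\ell(w)$. Hence a subset of $G$ moves the chamber $B_+$ by a bounded distance if and only if it maps $v_\rho$ into some $L(\rho)_D$. The same holds for the Kac--Moody group over any extension field of $\R$. We write
\[
x\sim_Dy\quad\text{if}\quad(s_xs_y)^Nv_\rho\in L(\rho)_D\text{ for all }N\in\Z .
\]
This is meaningful because $Z(G)$ acts by scalars. By Fact~\ref{Basic}(iii), $x\sim y$ if and only if $x\sim_Dy$ for some positive integer $D$.

Let $\phi_m:[-m,m]^{2nm}\to G$ be the product of $m$ blocks $x_1(\cdot)x_{-1}(\cdot)\cdots x_n(\cdot)x_{-n}(\cdot)$ with independent parameters. The sets $\X_m=\{\phi_m(t)o\}$ exhaust $\X$. Call a subset of $\X_m$ \Defn{Zariski closed} if its preimage in the cube is defined by polynomial equations. This is a Noetherian topology. Root elements act polynomially on $L(\rho)$, so the condition
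\begin{equation}\label{Polynomial}
\phi_m(t)o\sim_D\phi_m(t')o\quad\text{is given by polynomial equations in }(t,t').
\end{equation}

\section{Retractions, the causal order and asymptoticity}

\subsection{Monotonicity of retractions}

Define $h:\X\to\fa$ by $h(u\exp(H)o)=H$ for $u\in U_+$, and put $h_g(x)=h(g^{-1}x)$ for $g\in G$. On the flat $gF_o$ the map $h_g$ is an affine coordinate. If $g=u\exp(H)k$ with $u\in U_+$ and $H\in\ta$, then $\lambda(H)=-\log\|g^{-1}v_\lambda\|$. Hence every $h_g$ is continuous on each flat, and $h_g(\phi_m(t)o)$ is continuous in $t$.

The next proposition is a form of the convexity results of \cite{KP84}, \cite{ZK} and \cite{Zel25}. We include a proof of the version that we need.

\begin{proposition}\label{Monotone}
If $x\prec y$, then $h_g(y)-h_g(x)\in\CC$ for all $g\in G$.
\end{proposition}

\begin{proof}
We may assume that $g=1$ and $x\ll y$. Define $h_-$ like $h$, using $U_-$. Then $h=-h_-\circ s_o$, and $s_o$ reverses $\ll$, so it suffices to treat $h_-$. Translating by $U_-A$, we may assume that $x=o$ and $y=k\exp(H)o$, where $k\in K$ and $H\in\ta$ represents a point of $\ol C\cap\CC$.

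Write $k\exp(H)=u\exp(H_1)k'$ with $u\in U_-$ and $k'\in K$. Transposing and applying both sides to $v_{w\lambda}$ gives
\[
e^{(w\lambda)(H_1)}\leq\|\exp(H_1)u^\top v_{w\lambda}\|=\|\exp(H)k^{-1}v_{w\lambda}\|\leq e^{\lambda(H)}
\]
for all $w$ and all dominant $\lambda$. Thus $H-wH_1\in\sum\R_{\geq0}\check\alpha_i$ for all $w\in W$.

As long as $H_j$ is not dominant, choose $i$ with $\alpha_i(H_j)$ minimal and put $H_{j+1}=r_iH_j=H_j+|\alpha_i(H_j)|\check\alpha_i$. The coordinates of $H_j$ increase and are bounded by those of $H$. So the sequence stops at, or converges to, a dominant element $H_\infty$ with $H-H_\infty\in\sum\R_{\geq0}\check\alpha_i$.

Suppose that $H_\infty$ has infinite stabilizer. Then $\alpha_j(H_\infty)=0$ for all $j$ in a connected non-spherical subdiagram $J$. By \cite[Theorem~4.3]{Kac90} there is $\delta=\sum_{j\in J}c_j\alpha_j$ with all $c_j>0$ and $\delta(\check\alpha_i)\leq0$ for all $i$. Since $H$ is dominant with finite stabilizer, we obtain the contradiction $0=\delta(H_\infty)\geq\delta(H)>0$. Hence $H_\infty$ represents a point of $\CC$. As $\CC$ is open and $W$-invariant, so does $H_1$.
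\end{proof}

\begin{corollary}\label{JoinedCausal}
$x\ll y$ if and only if $x\sim y$ and $x\prec y$. If $x$ and $y$ lie in $gF_o$, this is equivalent to $h_g(y)-h_g(x)\in\CC$. In particular, by \eqref{RankOne}, the relation $\ll$ is open on $Y_\alpha$.\qed
\end{corollary}

For $w\in W$ put $\pi_w=w\circ h_{\tw}$. This map is the identity on $F_o=\fa$ and is invariant under $\tw U_+\tw^{-1}$.

\begin{lemma}\label{Folding}
Let $v\in\ol\CC$ and $z\in\X$. If $\pi_w(z)\in\R v$ for all $w\in W$, then $z\in F_o$. In particular, the maps $h_g$ separate the points of $\X$.
\end{lemma}

\begin{proof}
Write $z=u\exp(H)o$ with $u\in U_+$. Decompose $u=u'x_i(t)$ with $u'\in U_+\cap\tr_iU_+\tr_i^{-1}$. A computation in $\mathrm{SL}_2(\R)$ gives
\[
\pi_{r_i}(z)-\pi_1(z)=\tfrac12\log\bigl(1+t^2e^{-2\alpha_i(H)}\bigr)\,\check\alpha_i .
\]
The cone $\ol\CC$ is pointed and $r_i$-invariant, so $\check\alpha_i\notin\R v$. Hence $t=0$, i.e.\ $u\in\tr_iU_+\tr_i^{-1}$. Applying this to $\tw^{-1}z$ and $w^{-1}v$, we obtain by induction on the length that $u\in\tw U_+\tw^{-1}$ for all $w$.

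Thus $u$ fixes every $v_{w\rho}$, and $\langle u^\top v_\rho,v_{w\rho}\rangle=0$ for $w\neq1$. By \eqref{Bruhat} we have $u^\top\in B_+\cap U_-$, so $u=1$. For the last assertion, move one of the two points to $o$ and take $v=0$.
\end{proof}

\subsection{Light-like segments}

\begin{lemma}\label{Open}
For every flat $F$ and every $z\in\X$, the sets $\{y\in F\mid y\prec z\}$ and $\{y\in F\mid z\prec y\}$ are open in $F$.
\end{lemma}

\begin{proof}
A point reflection exchanges the two assertions. It therefore suffices to show that if $o\ll z$, then all points of $F_o$ near $o$ precede $z$. Write $z\in k_1\cdots k_lF_o$ with $k_j\in K_{i_j}$, and put $F_j=k_1\cdots k_jF_o$. The flats $F_{j-1}$ and $F_j$ pass through $o$ and lie in a common translate of $Y_{\alpha_{i_j}}$, on which $\ll$ is open. Starting from $z_l=z$, we can thus choose $z_{j-1}\in F_{j-1}$ close to $o$ with $o\ll z_{j-1}\ll z_j$. All $y\in F_o$ near $o$ satisfy $y\ll z_0$, hence $y\prec z$.
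\end{proof}

\begin{definition}
We write $x\sqsubseteq y$ if $y\prec z$ implies $x\prec z$ for all $z\in\X$.
\end{definition}

\begin{proposition}\label{Null}\
\begin{enumerate}
\item If $x\sqsubseteq y$, then $h_g(y)-h_g(x)\in\ol\CC$ for all $g\in G$.
\item For $x,y\in F_o$ one has $x\sqsubseteq y$ if and only if $y-x\in\ol\CC$.
\item If $x,y\in F_o$ and $y-x$ spans an extreme ray of $\ol\CC$, then $\{z\in\X\mid x\sqsubseteq z\sqsubseteq y\}$ is the segment $[x,y]\subset F_o$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $z$ tend to $y$ along a causal ray from $y$ and apply Proposition~\ref{Monotone} to $x\prec z$.

One direction of (ii) follows from (i). Conversely, let $y-x\in\ol\CC$ and $y\prec z$. By Lemma~\ref{Open} there is $H\in\CC$ with $y+H\prec z$, and $x\ll y+H$.

For (iii) we may assume that $x=o$; put $v=y-x$. If $x\sqsubseteq z\sqsubseteq y$, then (i) gives $\pi_w(z)\in\ol\CC\cap(v-\ol\CC)=[0,v]$ for all $w$. By Lemma~\ref{Folding}, $z\in[x,y]$. The opposite inclusion follows from (ii).
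\end{proof}

\subsection{Asymptoticity of causal rays}

For $H\in\CC$ put $\gamma_H(t)=\exp(tH)o$. Every causal ray has the form $g\gamma_H$ with $H\in\ol C\cap\CC$. Bounded delay is a $G$-invariant equivalence relation on causal rays.

\begin{proposition}\label{Delay}
Let $H,H'\in\ol C\cap\CC$. The rays $g\gamma_H$ and $g'\gamma_{H'}$ have bounded delay if and only if $H=H'$ and $g^{-1}g'\in P_H$.
\end{proposition}

\begin{proof}
The stabilizer $Q$ of the class of $\gamma_H$ is a subgroup of $G$. It contains $M$ and the groups $K_i$ with $\alpha_i(H)=0$, since these fix $\gamma_H$. It contains $A$, since for $H_1\in\fa$ we have $cH\pm H_1\in\CC$ for large $c$.

Let $\beta$ be a positive root and $u\in U_\beta$. The rays $\gamma_H$ and $u\gamma_H$ lie in $Y_\beta$ and have the same Euclidean component. As $\beta(H)\geq0$, their hyperbolic components stay within some distance $d_0$ of each other. By \eqref{RankOne} and the triangle inequality, the difference between $\gamma_H(t)$ and $u\gamma_H(t+c)$ is $cH+\epsilon\check\beta$ with $|\epsilon|\leq d_0$. The same holds with the two rays exchanged. For large $c$ all these vectors lie in $\CC$, so $u\in Q$. Hence $P_H\subset Q$.

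For the converse assume that $g=1$, and write $g'=b\tw b'$ with $b\in U_+A$ and $b'\in B_+$. By the first part, $g'\gamma_{H'}$ and $b\gamma_{wH'}$ have bounded delay. Hence so do $\gamma_H$ and $b\gamma_{wH'}$. Along these two rays $h$ equals $tH$ and $h(bo)+t\,wH'$ respectively. Apply Proposition~\ref{Monotone}, divide by $t$ and let $t\to\infty$. This gives $\pm(wH'-H)\in\ol\CC$, so $wH'=H$. Therefore $H'=H$ and $w\in W_H$.
\end{proof}

By \cite[Section~7.7]{FHHK}, the asymptoticity class of $g\gamma_H$ is, up to rescaling, its orbit under $gP_Hg^{-1}$. This proves Theorem~\ref{IntroDelay}. Since $P_H$ is transitive on $\X$, we also obtain:

\begin{corollary}\label{Directed}
Let $\gamma$ be a causal ray and $x\in\X$. Some causal ray starting at $x$ has bounded delay from $\gamma$. In particular, $x\prec\gamma(t)$ for all large $t$.\qed
\end{corollary}

\section{Points joined to a flat}

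A hyperplane of $\fa$ is \Defn{rational} if it is spanned by images of elements of the coroot lattice. Throughout this section and the next we fix a vector $v$ which spans an extreme ray of $\ol\CC$ and lies in no rational hyperplane. Such a vector exists by Proposition~\ref{Irrational}.

\begin{lemma}\label{Density}
If $z\in\X$ is joined to uncountably many points of a line in $F_o$ with direction $v$, then there is $D$ such that $z\sim_Dy$ for all $y\in F_o$. This applies in particular if $z$ is joined to all points of a non-empty open subset of $F_o$.
\end{lemma}

\begin{proof}
Choose a lift $\widetilde v\in\ta$ of $v$ on which no non-zero integral weight vanishes. This is possible: weights which vanish on $\mathfrak c$ do not vanish on $v$, and each of the countably many other weights excludes only a proper affine subspace of the lifts.

For some $D$, the relation $z\sim_D\exp(H_1+t\widetilde v)o$ holds for uncountably many $t$, where $H_1\in\ta$ is fixed. By Fact~\ref{Basic}(ii), the condition $z\sim_D\exp(H)o$ is the vanishing of a family of finite sums $\sum_\nu c_\nu e^{\nu(H)}$ over integral weights $\nu$. On the line $H_1+\R\widetilde v$ such a sum becomes a real exponential sum with distinct exponents. If it has uncountably many zeros, then all $c_\nu$ vanish.
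\end{proof}

\begin{proposition}\label{Torus}
If $z\sim_Dy$ for all $y\in F_o$, then $s_zs_o$ fixes a point of the apartment $\Sigma$.
\end{proposition}

\begin{proof}
Let $z=go$ and $p=gg^\top$. By hypothesis $(pa)^Nv_\rho\in L(\rho)_D$ for all $a\in A$ and $N\in\Z$.

\medskip\noindent\textbf{Claim 1.} \emph{There is a family of eigenvectors of the elements $pa$ whose eigenvalue is a monomial in $a$.}

Let $R$ be the ring of real Laurent polynomials on $T$, let $\F$ be its field of fractions, and let $\mathbf a\in T(R)$ be the generic element. Then $(p\mathbf a)^Nv_\rho\in L(\rho)_D\otimes\F$ for all $N$. So $p\mathbf a$ has bounded orbits on the positive building of $G(\F)$, and it stabilizes a spherical residue \cite[Corollary~12.67]{AB08}. Thus $p\mathbf a\in\eta P_J(\F)\eta^{-1}$ for some $\eta\in G(\F)$ and some standard parabolic subgroup $P_J$ of spherical type $J$.

Let $\lambda$ be the sum of the fundamental weights indexed by the complement of $J$, so that $P_J$ is the stabilizer of the line through $v_\lambda$. Then $\eta v_\lambda$ is an eigenvector of $p\mathbf a$. As $R$ is factorial, we can rescale it to a vector $e\in L(\lambda)\otimes R$ with coprime coordinates. The map $p\mathbf a$ is an automorphism of the $R$-module $L(\lambda)\otimes R$, so $p\mathbf ae$ also has coprime coordinates. The eigenvalue is therefore a unit of $R$. It has the form $c\,\mathbf a^\nu$ with $c\in\R^\times$ and $\nu$ an integral weight.

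Now specialize to $a\in A$. Putting $e_a=a^{1/2}e(a)$ and $p_a=a^{1/2}pa^{1/2}$, we obtain
\begin{equation}\label{Eigen}
p_ae_a=c\,a^\nu e_a .
\end{equation}
All $e_a$ lie in one finite-dimensional space $E=L(\lambda)_{D'}$. Since $\eta$ is a finite product of root elements, we have $e_a\in\R^\times Gv_\lambda=\R^\times Kv_\lambda$ for all $a$ in a dense open subset $A'\subset A$. As $p_a$ is positive definite, $c>0$.

\medskip\noindent\textbf{Claim 2.} \emph{$\nu=w\lambda$ for some $w\in W$.}

For $a\in A'$ put $u_a=e_a/\|e_a\|$. By \eqref{Eigen},
\[
\langle p\,a^{1/2}u_a,a^{1/2}u_a\rangle=c\,a^\nu\qquad\text{and}\qquad\langle p^{-1}a^{-1/2}u_a,a^{-1/2}u_a\rangle=c^{-1}a^{-\nu}.
\]
The forms $\langle p^{\pm1}\cdot,\cdot\rangle$ are positive definite on $E$. So the component $u_a^{(\mu)}$ of weight $\mu$ satisfies
\[
\|u_a^{(\mu)}\|^2\,(a^{\mu-\nu}+a^{\nu-\mu})\leq\mathrm{const},
\]
with a constant independent of $a$. Let $a$ run through a sequence in $A'$ along which $|\log a^{\mu-\nu}|\to\infty$ for each weight $\mu\neq\nu$ of $E$. A subsequence of the $u_a$ converges to a unit vector $u$ of weight $\nu$.

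Only finitely many elements of $W\lambda$ are weights of $E$. By \eqref{Bruhat} and \eqref{BottSamelson}, the $u_a$ thus lie in finitely many of the compact sets $\pm K_{i_1}\cdots K_{i_l}v_\lambda$. Hence $u\in\pm Kv_\lambda$. By \eqref{Bruhat}, $u$ has a non-zero component whose weight lies in $W\lambda$. This proves the claim.

\medskip\noindent\textbf{Claim 3.} \emph{$e_a$ is a multiple of $v_{w\lambda}$.}

We use the first variation formula for an eigenvalue of a symmetric operator. Replace $a$ by $a\exp(tH)$ in \eqref{Eigen}, differentiate at $t=0$ and pair with $e_a$. The derivative of $p_a$ is $\frac12(Hp_a+p_aH)$, and the terms involving the derivative of $e_a$ cancel. This leaves
\[
\langle He_a,e_a\rangle=\nu(H)\|e_a\|^2\qquad(H\in\ta).
\]
For $H=wH_0$, the largest eigenvalue of $H$ on $L(\lambda)$ is $\nu(H)$, with eigenspace $\R v_{w\lambda}$. The claim follows.

\medskip
By \eqref{Eigen}, $p$ preserves $\R v_{w\lambda}$, so $p\in\tw P_J\tw^{-1}$. The average of $H_0$ over the finite group $W_J$ defines a point $H\in\ol C\cap\CC$ with $P_H=P_J$. Hence $p$ fixes $wH\in\Sigma$.
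\end{proof}

\begin{proposition}\label{Recognition}
Let $z\in\X$. Assume that for every root $\beta$ and every $k\in K_\beta$, the point $z$ is joined to all points of a non-empty open subset of $kF_o$. Then $z\in F_o$.
\end{proposition}

\begin{proof}
Put $p=s_zs_o$. Lemma~\ref{Density} and Proposition~\ref{Torus}, applied to $k^{-1}z$, show that the convex set $\Fix(p)\subset\II$ meets $k\Sigma$ for all $k\in K_\beta$.

We first show that $\Fix(p)$ meets the wall $\Sigma\cap\ker\beta$. Choose $k\in K_\beta$ not normalizing $T$, and fixed points $\xi\in\Sigma$ and $\xi'\in k\Sigma$. The group $G_\beta$ fixes the wall pointwise. The $G_\beta$-translates of the half-apartment $\{\beta\geq0\}$ are indexed by the projective line, on which $G_\beta$ is two-transitive. By the choice of $k$, the two halves of $\Sigma$ and the two halves of $k\Sigma$ correspond to four distinct points of this line. Hence $\xi$ and $\xi'$ lie in opposite halves of an apartment $g\Sigma$ with $g\in G_\beta$. The segment between them is fixed by $p$ and meets the wall.

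Thus the convex set $\Fix(p)\cap\Sigma$ meets every wall of $\Sigma$. By Lemma~\ref{TitsBasic}(iii) every wall is disjoint from some other wall, so this set lies in no root hyperplane. Being convex, it does not lie in the union of these countably many hyperplanes either. So $p$ fixes a point of some open chamber $wC$, i.e.\ $\tw^{-1}p\tw\in B_+$. Now \eqref{InFlat} gives $\tw^{-1}z\in F_o$, hence $z\in F_o$.
\end{proof}

Every point of $Y_\beta$ is joined to all of $F_o$, so this proves Proposition~\ref{IntroRec}.

\begin{remark}\label{NotTransitive}
The relation $\ll$ is not transitive. Otherwise it would coincide with $\prec$. By Corollary~\ref{Directed} and Lemma~\ref{Open}, every point would then be joined to a non-empty open subset of every flat, and Proposition~\ref{Recognition} would give $\X=F_o$.
\end{remark}

\section{Causal isomorphisms}\label{SecMain}

Throughout this section $f:\X\to\X'$ is a causal isomorphism, and objects attached to $\X'$ carry a prime. Both $f$ and $f^{-1}$ preserve $\ll$, hence also $\prec$ and $\sqsubseteq$. We may compose $f$ with elements of $G$ and $G'$ whenever convenient.

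\subsection{Images of flats}

\begin{lemma}\label{Continuity}
For every $g\in G'$ the map $h'_g\circ f$ is continuous on $F_o$.
\end{lemma}

\begin{proof}
Let $y\in F_o$. Choose $z_-\ll f(y)\ll z_+$ in a flat through $f(y)$, so close to $f(y)$ that $h'_g(z_+)-h'_g(z_-)$ is as small as we wish. By Lemma~\ref{Open}, all $y_1\in F_o$ near $y$ satisfy $f^{-1}(z_-)\prec y_1\prec f^{-1}(z_+)$. By Proposition~\ref{Monotone},
\[
h'_g(f(y_1))\in\bigl(h'_g(z_-)+\CC'\bigr)\cap\bigl(h'_g(z_+)-\CC'\bigr).
\]
This set has small diameter because $\ol{\CC'}$ is pointed.
\end{proof}

\begin{lemma}\label{Clique}
There is a non-empty open subset $O\subset F_o$ such that any two points of $f(O)$ are joined.
\end{lemma}

\begin{proof}
Suppose that $y_j\to y$ in $F_o$ and that $f(y_j)=\phi'_m(t_j)o'$ with $t_j\to t$. By Lemma~\ref{Continuity}, every $h'_g$ takes the same value at $f(y)$ and at $\phi'_m(t)o'$. By Lemma~\ref{Folding} these two points coincide.

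Since the cubes are compact, it follows that the sets $F_o\cap f^{-1}(\X'_m)$ are closed. By Baire's theorem there are $m$ and a non-empty open set $O\subset F_o$ with $f(O)\subset\X'_m$. For this $m$, choose $O$ so that the Zariski closure $V$ of $f(O)$ in $\X'_m$ is minimal. Then $f(O_1)$ is Zariski dense in $V$ for every non-empty open subset $O_1\subset O$.

By the first paragraph and \eqref{Polynomial}, the sets
\[
Z_D=\{(x,y)\in O\times O\mid f(x)\sim_Df(y)\}
\]
are closed in $O\times O$. They cover the non-empty open set of pairs with $x\ll y$. By Baire's theorem again, some $Z_D$ contains a product $O_1\times O_2$ of non-empty open sets. The relation $\sim_D$ is Zariski closed in each variable. It therefore holds on $V\times f(O_2)$, and then on $V\times V$.
\end{proof}

\begin{proposition}\label{Flats}
$f$ maps flats onto flats.
\end{proposition}

\begin{proof}
Let $O$ be as in Lemma~\ref{Clique}, and choose $x_0,x_1\in O$ with $x_1-x_0\in\R_{>0}v$. The points $f(x_0)$ and $f(x_1)$ are joined, so we may assume that $f(x_0)\in F'_o$ and $f(x_1)=o'$. Let $\sigma\subset F'_o$ be the segment between them. Since $f(x_0)\sqsubseteq o'$, Proposition~\ref{Null}(ii) shows that $f(x_0)\sqsubseteq x'\sqsubseteq o'$ for all $x'\in\sigma$. By Proposition~\ref{Null}(iii), $f^{-1}(\sigma)$ is an uncountable subset of $[x_0,x_1]$.

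Let $y\in F_o$. We check the hypothesis of Proposition~\ref{Recognition} for $f(y)$. Let $\beta$ be a root of $G'$ and $k\in K'_\beta$. The set
\[
N=\{z'\in kF'_o\mid o'\prec z'\text{ and }f(y)\prec z'\}
\]
is open by Lemma~\ref{Open} and non-empty by Corollary~\ref{Directed}. Let $z'\in N$ and put $z=f^{-1}(z')$.

Every $x'\in\sigma$ satisfies $x'\sqsubseteq o'\prec z'$, hence $x'\prec z'$. Both points lie in $Y'_\beta$, so they are joined, and Corollary~\ref{JoinedCausal} gives $x'\ll z'$. Thus $z$ is joined to all points of $f^{-1}(\sigma)$. By Lemma~\ref{Density} it is joined to $y$. As $y\prec z$, we conclude that $y\ll z$, and so $f(y)\ll z'$.

Hence $f(y)$ is joined to all of $N$, and Proposition~\ref{Recognition} gives $f(y)\in F'_o$. We have shown that $f$ maps each flat into a flat. The same holds for $f^{-1}$, and no flat is properly contained in another.
\end{proof}

\begin{proposition}\label{Affine}
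$f$ is affine on every flat.
\end{proposition}

\begin{proof}
We may assume that $f(o)=o'$ and $f(F_o)=F'_o$. By Lemma~\ref{Continuity}, $f$ restricts to a continuous bijection $L:\fa\to\fa'$ with $L(0)=0$. By Proposition~\ref{Flats} and Lemma~\ref{Intersections}, $L$ induces a bijection between the translates of root hyperplanes in $\fa$ and in $\fa'$. Two hyperplanes are parallel if and only if they are equal or disjoint. So for each root $\alpha$ there are a root $\alpha'$ and a continuous function $\psi_\alpha$ with
\[
\alpha'\circ L=\psi_\alpha\circ\alpha,\qquad\psi_\alpha(0)=0,
\]
and every root hyperplane of $\fa'$ occurs as some $\ker\alpha'$.

Given $\alpha$, choose $\beta$ as in Lemma~\ref{TitsBasic}(iii). Then $\alpha$ and $\beta$ are linearly independent, and $\gamma=r_\alpha\beta=\beta+m\alpha$ with $m\neq0$. The form $\gamma'$ vanishes on $L(\ker\alpha\cap\ker\beta)=\ker\alpha'\cap\ker\beta'$. So $\gamma'=b_1\alpha'+b_2\beta'$, and $b_1\neq0$ because $\ker\gamma'\neq\ker\beta'$. Hence
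\[
\psi_\gamma(ms+t)=b_1\psi_\alpha(s)+b_2\psi_\beta(t)\qquad(s,t\in\R).
\]
Setting $s=0$ and $t=0$ in turn shows that $\psi_\gamma$ is additive. Being continuous, it is linear, and then so is $\psi_\alpha$. The roots $\alpha'$ span the dual of $\fa'$, so $L$ is linear.
\end{proof}

\subsection{Point reflections}

We define bounded delay for anti-causal rays by reversing $\prec$. Let $\partial\X$ be the set of classes of causal and of anti-causal rays. The group $G$ and the point reflections act on $\partial\X$. By Proposition~\ref{Delay}, the classes of causal rays form a copy of $\II$.

\begin{proposition}\label{Reflections}
$f\circ s_x=s_{f(x)}\circ f$ for all $x\in\X$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Affine}, $f$ and $f^{-1}$ preserve affinely parametrized causal and anti-causal rays. They also preserve bounded delay, so $f$ induces a bijection $\partial f:\partial\X\to\partial\X'$. By Corollary~\ref{Directed}, every class contains a ray starting at $x$. On a flat containing this ray, $f$ is affine and $s_x$ is the affine reflection at $x$. Hence
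\[
\partial f\circ s_x\circ(\partial f)^{-1}=s_{f(x)}\quad\text{on }\partial\X'\qquad(x\in\X).
\]
Applying this to the identity $s_{s_x(y)}=s_xs_ys_x$, we see that the reflections at $f(s_x(y))$ and at $s_{f(x)}(f(y))$ agree on $\partial\X'$.

It remains to observe that a point is determined by the action of its reflection on the boundary. Indeed, if $s_zs_{o'}$ is trivial on $\II'$, then it fixes every chamber. By \eqref{InFlat}, $z=\exp(H)o'$ for some $H$. Since $\exp(2H)$ fixes all chambers, every root vanishes on $H$. So $z=o'$.
\end{proof}

\subsection{The classification of causal isomorphisms}

One could now appeal to Caprace's solution of the isomorphism problem \cite{Cap09}. With the boundary at hand, a direct argument is short.

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $f(o)=o'$ and $f(F_o)=F'_o$. The linear map $L=f|_{F_o}$ sends $\CC$ to $\CC'$ and root hyperplanes to root hyperplanes, so it sends chambers to chambers. After composing with some $\tw\in K'$ we have $L(C)=C'$. The facets of $C$ lie in the $n$ distinct hyperplanes $\ker\alpha_i$, as one sees from the points $H_0+r_iH_0$. Hence $n=n'$. After renumbering, $\alpha'_i\circ L=\kappa_i\alpha_i$ with $\kappa_i>0$, and $L(r_iC)=r'_iC'$.

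By Proposition~\ref{Reflections} and Fact~\ref{Basic}(ii), conjugation by $f$ is an isomorphism $\varphi:\Ad(G)\to\Ad(G')$. It intertwines $\theta$ and $\theta'$, and it sends $\exp(H)$ to $\exp(LH)$. We denote subgroups of $G$ and their images in $\Ad(G)$ by the same symbols.

For $H\in wC$ the stabilizer of the class of $\gamma_H$ is $\tw B_+\tw^{-1}$. Therefore $\varphi$ maps $B_+$ and $\tr_iB_+\tr_i^{-1}$ to the corresponding subgroups of $\Ad(G')$. The same then holds for
\[
B_+\cap\theta(\tr_iB_+\tr_i^{-1})=TU_{\alpha_i}
\]
and for its commutator subgroup $U_{\alpha_i}$. So $\varphi(x_i(t))=x'_i(\psi_i(t))$ for an additive bijection $\psi_i$ of $\R$. Conjugation by $A$ gives $\psi_i(ct)=c^{\kappa_i}\psi_i(t)$ for all $c>0$. The case $c=2$ shows that $\kappa_i=1$. Hence $\psi_i(t)=\varepsilon_it$ for some $\varepsilon_i\in\R^\times$. Compatibility with $\theta$ yields $\varphi(x_{-i}(t))=x'_{-i}(\varepsilon_it)$.

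The element $\tr_i=x_i(1)x_{-i}(-1)x_i(1)$ fixes $o$, so $\varphi(\tr_i)$ fixes $o'$. The corresponding matrix
\[
\begin{pmatrix}1-\varepsilon_i^2&\varepsilon_i(2-\varepsilon_i^2)\\-\varepsilon_i&1-\varepsilon_i^2\end{pmatrix}
\]
is therefore a rotation, which forces $\varepsilon_i=\pm1$. Thus $\varphi(\tr_i)=(\tr'_i)^{\pm1}$ and $Lr_i=r'_iL$. Together with $\alpha'_i\circ L=\alpha_i$ this gives $L\check\alpha_i=\check\alpha'_i$, so $\A=\A'$.

Finally, $f(go)=\varphi(g)o'$, and $\varphi$ is induced by the diagonal automorphism with signs $\varepsilon_i$. This proves (ii). Diagonal automorphisms are homeomorphisms for the Kac--Peterson topology, so (i) follows from (ii) and Proposition~\ref{Reflections}.
\end{proof}

\appendix

\section{Extreme rays of the closed Tits cone}

Convention~\ref{conv} remains in force. The following facts are standard.

\begin{lemma}\label{TitsBasic}\
\begin{enumerate}
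\item $\ol\CC$ is pointed.
\item $W$ acts irreducibly on $\fa$.
\item For every root $\alpha$ there is a root $\beta$ with $\alpha(\check\beta)\beta(\check\alpha)>4$. For such a pair, $r_\alpha r_\beta$ is diagonalizable with eigenvalues $\mu,\mu^{-1},1,\dots,1$, where $\mu>1$, and $\CC\cap\ker\alpha\cap\ker\beta=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the forms $\delta=\sum c_j\alpha_j$ with all $c_j>0$ and $\delta(\check\alpha_i)<0$ for all $i$. By \cite[Theorem~4.3]{Kac90} their coefficient vectors form a non-empty open set, so they span the dual of $\fa$. As $-\delta$ is dominant, $\delta(wH)\geq\delta(H)\geq0$ for $H\in\ol C$ and $w\in W$. So all these forms are non-negative on $\ol\CC$.

(ii) A non-zero invariant subspace is not contained in every $\ker\alpha_i$. It therefore contains a simple coroot, and hence all of them, since the diagram is connected.

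(iii) Suppose that the integers $\beta(\check\alpha)$ are bounded as $\beta$ runs through the roots. The orbit $W\check\alpha$ spans $\fa$, so the roots then define only finitely many linear forms on $\fa$. This would make $W$ finite. So the integers $\beta(\check\alpha)$ are unbounded, and $\alpha(\check\beta)$ is an integer of the same sign as $\beta(\check\alpha)$. This gives the required $\beta$.

The space $\fa$ is the direct sum of $\ker\alpha\cap\ker\beta$ and the plane spanned by $\check\alpha$ and $\check\beta$. On this plane $r_\alpha r_\beta$ has determinant one and trace $\alpha(\check\beta)\beta(\check\alpha)-2>2$. The last assertion holds because points of $\CC$ have finite stabilizers.
\end{proof}

The next proof uses the minimality of the limit set of $W$, as in \cite{Dye12} and \cite{DHR}.

\begin{proposition}\label{Irrational}
Some extreme ray of $\ol\CC$ lies in no rational hyperplane.
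\end{proposition}

\begin{proof}
Identify the set $\mathbb P$ of rays in $\ol\CC$ with a compact convex cross-section. Let $w=r_\alpha r_\beta$ be as in Lemma~\ref{TitsBasic}(iii), and let $E$ be the sum of its eigenspaces for $1$ and $\mu^{-1}$. For $H\in\ol\CC\setminus E$ the vectors $\mu^{-N}w^NH$ converge to a $\mu$-eigenvector in $\ol\CC$. By pointedness its ray $[v_+]$ does not depend on $H$. By irreducibility, no non-zero orbit lies in $E$. So every non-empty closed invariant subset of $\mathbb P$ contains $[v_+]$, and $W$ acts minimally on the closure $\Omega$ of $W[v_+]$.

The ray $[v_+]$ is extreme. Indeed, let $v_+=H+H'$ with $H,H'\in\ol\CC$. The vectors $\mu^Nw^{-N}H$ lie in the bounded set $\ol\CC\cap(v_+-\ol\CC)$. The eigenvalues of $\mu w^{-1}$ on $E$ are larger than one, so $H\in\R v_+$. The extreme points of $\mathbb P$ form a $G_\delta$ set. Hence those which lie in $\Omega$ form a dense $G_\delta$ subset of $\Omega$.

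Suppose that each of them lies in a rational hyperplane. By Baire's theorem, one rational hyperplane then contains a non-empty open subset of $\Omega$. By minimality and compactness, finitely many rational hyperplanes cover $\Omega$. The smallest finite union of rational subspaces containing $\Omega$ is $W$-invariant. So there is a proper non-zero rational subspace $V$ with finite $W$-orbit, and we choose one of least dimension.

If $\dim V\geq2$, then $V\cap r_iV\supset V\cap\ker\alpha_i\neq0$ for all $i$. By the choice of $V$ we get $r_iV=V$, which contradicts irreducibility. If $\dim V=1$, then a primitive vector of the image of the coroot lattice has a finite orbit. This orbit spans $\fa$, so $W$ is finite, which is again a contradiction.
\end{proof}

\end{document}
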